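\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,top=3.5cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hei}{\mathbb{H}}
\newcommand{\Circ}{\mathbb{S}^1}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\Hess}{\nabla^2_H}
\newcommand{\loc}{\mathrm{loc}}
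\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\begin{document}

\title{Commutators of convex functions in Carnot groups\\ and the failure of the $L^2$ estimate in higher step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
We study the integrability of the commutators $[X_i,X_j]u$ of a \emph{horizontally convex} function $u$ on a Carnot group. In step two they are known to be locally square integrable. We first show that this is false in the Engel group, and in every group of rank two and step at least three: there is a horizontally convex function, with H\"older continuous horizontal gradient, whose commutator is not in $L^{1.81}$ on any open set. We then prove that no exponent $p>1$ works for all Carnot groups. In the free groups of step $s$, integrability fails for every $p>1+Cs^{-3/4}$.
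\end{abstract}

\section{Introduction}

This paper concerns the second order derivatives of horizontally convex functions in Carnot groups. We prove that the $L^2$ estimate for their commutators, which holds in step two, does not extend to higher step. We also show that it cannot be replaced by an $L^p$ estimate, with some $p>1$, valid in all Carnot groups.

Let $\G$ be a Carnot group with Lie algebra $\g=V_1\oplus\cdots\oplus V_s$, and let $X_1,\dots,X_m$ be a basis of $V_1$. The numbers $m$ and $s$ are the \emph{rank} and the \emph{step} of $\G$. The notation is collected in Section~\ref{sec:prel}. Following \cite{DGN,LMS}, a function $u:\G\to\R$ is called \emph{horizontally convex}, or \emph{h-convex}, if $\tau\mapsto u(g\exp(\tau W))$ is convex for all $g\in\G$ and $W\in V_1$. For smooth functions this means that the symmetrized horizontal Hessian
\[
 \Hess u:=\Big(\frac{X_iX_ju+X_jX_iu}{2}\Big)_{i,j=1,\dots,m}
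\]
is positive semidefinite. Convexity therefore controls the symmetric part of the matrix $(X_iX_ju)$, and it gives no direct information on the commutators $[X_i,X_j]u$.

In step two the commutators are nevertheless under control. If $\G$ has step two and $\Omega'\Subset\Omega$ are bounded open sets, then every smooth h-convex function satisfies
\begin{equation}\label{eq:L2}
 \sum_{i,j=1}^m\int_{\Omega'}\big([X_i,X_j]u\big)^2\,dg\le C\,\big(\osc_\Omega u\big)^2,
\end{equation}
with $C$ independent of $u$. By regularization, the commutators of every continuous h-convex function belong to $L^2_\loc$. Estimate~\eqref{eq:L2} was discovered by Guti\'errez and Montanari \cite{GM1,GM2} in the Heisenberg groups (see also \cite{GT}). It was extended to all groups of step two by Danielli, Garofalo, Nhieu and Tournier \cite{DGNT}. Trudinger \cite{Tru} proved that the commutators are in $L^2_\loc$ in any step, provided that $\sum_i[X_i,[X_i,X_j]]=0$ for all $j$. This condition excludes the Engel group, which is the smallest Carnot group of step three. To our knowledge, it has remained open whether the commutators of h-convex functions are locally square integrable in all Carnot groups, and even in the Engel group.

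Our first theorem gives a negative answer.

\begin{theorem}\label{thm:engel}
Let $\G$ be a Carnot group which has the Engel group as a quotient. This is the case if $\G$ has rank two and step at least three. Then there are $X_1,X_2\in V_1$ and an h-convex function $u:\G\to\R$, belonging to $\Gamma^{1,\alpha}_\loc(\G)$ for all $\alpha<1$, such that
\[
 [X_1,X_2]u\notin L^p(U)\qquad\text{for all $p\ge 1.81$ and all nonempty open sets $U\subset\G$.}
\]
\end{theorem}

Here $[X_1,X_2]u$ is a distribution, and $\Gamma^{1,\alpha}_\loc$ is the space of functions whose horizontal derivatives are locally $\alpha$-H\"older continuous for the Carnot--Carath\'eodory distance. The value $\alpha=1$ cannot be reached, because it would make the commutators locally bounded.

Square integrability of the commutators enters several parts of the theory of convex functions:
\begin{itemize}[nosep]
\item[(i)] together with a theorem of Ambrosio and Magnani \cite{AM}, it gives the second order differentiability almost everywhere in step two (see \cite{GM2,DGNT,Mag});
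\item[(ii)] it is part of the construction of subelliptic Monge--Amp\`ere and Hessian measures (see \cite{GM1,GM2,Tru});
\item[(iii)] it has global versions, in which the right-hand side involves the horizontal mean curvature of the boundary (see \cite{Gar}).
\end{itemize}

The proofs of~\eqref{eq:L2} rest on an integration by parts. In rank two, write $X,Y$ for the basis of $V_1$ and put $T:=[X,Y]$. Then every $v\in C_c^\infty(\G)$ satisfies
\begin{equation}\label{eq:null}
 \int_\G\Big\{\det\Hess v+\frac34(Tv)^2\Big\}\,dg=\frac12\int_\G\Big\{Xv\,[Y,T]v-Yv\,[X,T]v\Big\}\,dg,
\end{equation}
see \cite[Theorem~1.1]{Gar}. The right-hand side vanishes in step two. The corresponding extra term in higher step is discussed in \cite{GT,Tru,Gar}. Theorem~\ref{thm:engel} shows that this term is an actual obstruction, and not only a defect of the method. In rank two the picture is now complete.

\begin{corollary}\label{cor:ranktwo}
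Let $\G$ be a Carnot group of rank two. Then $[X,Y]u\in L^2_\loc(\G)$ for all continuous h-convex functions $u$ if and only if $\G$ has step at most two.
\end{corollary}

One may still hope that some smaller exponent $p>1$ works in every Carnot group. Our second theorem rules this out, with a rate.

\begin{theorem}\label{thm:free}
There is an absolute constant $C_0$ with the following property. Let $\G$ be the free Carnot group of rank $m\ge2$ and step $s\ge2$. Then there is an h-convex function $u:\G\to\R$, belonging to $\Gamma^{1,\alpha}_\loc(\G)$ for all $\alpha<1$, such that
\[
 [X_1,X_2]u\notin L^p(U)\qquad\text{for all $p>1+C_0\,s^{-3/4}$ and all nonempty open sets $U\subset\G$.}
\]
\end{theorem}

Both theorems come from one criterion, which reduces the problem to a linear inequality in $L^2$. Let $\G$ have rank two. Put $\Delta:=X^2+Y^2$ and $Z:=X+iY$, and define
\begin{equation}\label{eq:kappa}
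 \kappa(\G):=\inf\bigg\{\frac{\int_\G|Z^2v|^2\,dg}{\int_\G(\Delta v)^2\,dg}\;:\;v\in C_c^\infty(\G,\R),\ v\neq0\bigg\}.
\end{equation}
The real and imaginary parts of $Z^2v$ describe the trace-free part of $\Hess v$. We also need a condition on the automorphisms of $\G$:
\begin{itemize}
\item[(A)] for every positive definite symmetric $2\times2$ matrix $A$ there is an automorphism of $\g$ which preserves $V_1$ and acts on it, in the basis $X,Y$, by a matrix $\varphi$ with $\varphi^{\mathsf T}\varphi=A$.
\end{itemize}
It holds in the Engel group and in the free groups of rank two (Example~\ref{ex:A}).

\begin{theorem}\label{thm:criterion}
Let $\G$ be a nonabelian Carnot group of rank two which satisfies \textup{(A)}. Then there is an h-convex function $u:\G\to\R$, belonging to $\Gamma^{1,\alpha}_\loc(\G)$ for all $\alpha<1$, such that
\[
 Tu\notin L^p(U)\qquad\text{for all $p>1+\kappa(\G)$ and all nonempty open sets $U\subset\G$.}
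\]
\end{theorem}

In the first Heisenberg group $\kappa=1$, so that the criterion gives exactly the threshold $p=2$ of~\eqref{eq:L2}; see Remark~\ref{rem:heis}. In Section~\ref{sec:kappa} we show that $\kappa<0.81$ in the Engel group, and that $\kappa\le C_0s^{-3/4}$ in the free group of rank two and step $s$.

Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:construction}. If $p>1+\kappa(\G)$, a small compactly supported perturbation of a function with $\Hess u=I$ increases the integral of $(\det\Hess u)^{p/2}$. Condition (A) allows us to adapt this perturbation to any positive Hessian, so that the gain can be repeated. Moreover, the commutator of each perturbation has size comparable to $(\det\Hess u)^{1/2}$. The use of a long sequence of oscillations at finer and finer scales to disprove an a priori estimate goes back to Ornstein \cite{Orn}. It was developed with laminates by Conti, Faraco and Maggi \cite{CFM} and by Astala, Faraco and Sz\'ekelyhidi \cite{AFS}. Rank-one oscillations cannot work here, because the determinant is affine along them, and we replace them with near-minimizers of~\eqref{eq:kappa}. To produce these we use the transference method of Calder\'on \cite{Cal} and Coifman and Weiss \cite{CW}.

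We do not claim that the exponents in Theorems~\ref{thm:engel} and~\ref{thm:free} are optimal. Our results say nothing about the case $p=1$, and they do not contradict second order differentiability almost everywhere.

\section{Preliminaries}\label{sec:prel}

\paragraph*{Carnot groups.}
A Carnot group $\G$ is a connected and simply connected Lie group whose Lie algebra has a decomposition $\g=V_1\oplus\cdots\oplus V_s$ with $[V_1,V_k]=V_{k+1}$ for $k<s$, $V_s\ne0$ and $[V_1,V_s]=0$. We refer to \cite{BLU} for the basic facts. Elements of $\g$ are regarded as left-invariant vector fields, and $\G$ is identified with $\g$ through the exponential map. The Lebesgue measure $dg$ is then a Haar measure, and left-invariant vector fields are divergence free. The dilation $\delta_r$ is the automorphism acting as multiplication by $r^k$ on $V_k$. It satisfies $|\delta_r(K)|=r^Q|K|$, where $Q=\sum_kk\dim V_k$.

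We denote by $d$ the Carnot--Carath\'eodory distance for which $X_1,\dots,X_m$ are orthonormal, and by $B(g,r)=g\,\delta_r(B(0,1))$ its open balls. A smooth function $h$ satisfies $|h(g)-h(g')|\le d(g,g')\sup|\nabla_Hh|$, where $\nabla_Hh=(X_1h,\dots,X_mh)$.

\paragraph*{H\"older spaces.}
For $0<\alpha<1$ put $[h]_\alpha:=\sup_{g\ne g'}|h(g)-h(g')|/d(g,g')^\alpha$. The Banach space $\Gamma^{1,\alpha}(\G)$ consists of the continuous functions $v$, differentiable along each $X_i$, for which
\[
 \|v\|_{1,\alpha}:=\sup|v|+\sum_{i=1}^m\big(\sup|X_iv|+[X_iv]_\alpha\big)<\infty .
\]
Its local version is $\Gamma^{1,\alpha}_\loc(\G)$. We have $\|v\|_{1,\alpha}\le3\|v\|_{1,\alpha'}$ if $\alpha\le\alpha'$. For $h\in C_c^\infty(\G)$ we will use the interpolation inequality
\begin{equation}\label{eq:interp}
 [h]_\alpha\le\big(2\sup|h|\big)^{1-\alpha}\big(\sup|\nabla_Hh|\big)^\alpha .
\end{equation}

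\paragraph*{Horizontally convex functions.}
If $u$ is smooth and $W=\sum_iw_iX_i$, the second derivative of $\tau\mapsto u(g\exp(\tau W))$ equals $W^2u=\langle\Hess u\,w,w\rangle$. Hence $u$ is h-convex if and only if $\Hess u\ge0$. We call a smooth function \emph{strictly h-convex} if $\Hess u$ is positive definite at every point. An example is
\[
 q(g):=\tfrac12\big(x_1(g)^2+\cdots+x_m(g)^2\big),
\]
where $x_1,\dots,x_m$ are the coordinates of the first layer. Indeed $X_ix_j=\delta_{ij}$, so that $\Hess q=I$. Pointwise limits of h-convex functions are h-convex.

\paragraph*{Groups of rank two.}
We keep the notation $X,Y,T,\Delta,Z$ of the introduction. Since $Z^2=X^2-Y^2+i(XY+YX)$ and $\ol ZZ=\Delta+iT$, every real smooth function $v$ satisfies
\begin{equation}\label{eq:algebra}
 \operatorname{tr}\Hess v=\Delta v=\re\big(\ol ZZv\big),\qquad 4\det\Hess v=(\Delta v)^2-|Z^2v|^2 .
\end{equation}
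The denominator in~\eqref{eq:kappa} does not vanish, because $\int v\,\Delta v=-\int|\nabla_Hv|^2$.

Let $\Phi$ be an automorphism of $\G$ whose differential preserves $V_1$ and acts on it by the matrix $\varphi$. Then $\Phi$ commutes with the dilations and has constant Jacobian. From $W(v\circ\Phi)=((\varphi W)v)\circ\Phi$ for $W\in V_1$ we get
\begin{equation}\label{eq:auto}
 \Hess(v\circ\Phi)=\varphi^{\mathsf T}\big((\Hess v)\circ\Phi\big)\varphi,\qquad T(v\circ\Phi)=(\det\varphi)\,(Tv)\circ\Phi .
\end{equation}

\begin{example}\label{ex:A}
Let $\F_s$ be the free Carnot group of rank two and step $s$. Every invertible linear map of $V_1$ extends to an automorphism of its Lie algebra. Therefore $\F_s$ satisfies (A).

The Engel group $\E$ has a Lie algebra with basis $X,Y,T,T'$, in which the only nonzero brackets are $[X,Y]=T$ and $[X,T]=T'$. For $a,c\ne0$ and $b\in\R$, the map
\[
 X\mapsto aX+bY,\qquad Y\mapsto cY,\qquad T\mapsto ac\,T,\qquad T'\mapsto a^2c\,T'
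\]
is an automorphism. The matrix $\varphi$ of its restriction to $V_1$ satisfies
\[
 \varphi^{\mathsf T}\varphi=\begin{bmatrix}a^2+b^2&bc\\ bc&c^2\end{bmatrix},
\]
and every positive definite matrix has this form. Thus $\E$ satisfies (A) too.
\end{example}

\paragraph*{Quotients.}
A Carnot group $\G'$ is a \emph{quotient} of $\G$ if there is a homomorphism $\pi:\G\to\G'$ whose differential maps the first layer of $\G$ onto the first layer of $\G'$.

\begin{lemma}\label{lem:quotient}
Let $\G'$ be a quotient of $\G$ of rank two, and choose $X_1,X_2\in V_1$ with $d\pi(X_1)=X$ and $d\pi(X_2)=Y$. Let $u'\in\Gamma^{1,\alpha}_\loc(\G')$ be h-convex. Then $u:=u'\circ\pi$ is h-convex and belongs to $\Gamma^{1,\alpha}_\loc(\G)$. If $[X_1,X_2]u\in L^p(U)$ for some nonempty open set $U\subset\G$, then $Tu'\in L^p(U')$ for some nonempty open set $U'\subset\G'$.
\end{lemma}

\begin{proof}
The first assertion holds because $\pi$ is Lipschitz and $\pi(g\exp(\tau W))=\pi(g)\exp(\tau\,d\pi(W))$. In exponential coordinates $\pi$ is a linear surjection, so we may write $\G=\G'\times\R^k$ as vector spaces, with $\pi$ the first projection. Since $d\pi([X_1,X_2])=T$, the distribution $[X_1,X_2]u$ is the pull-back $(Tu')\otimes1$. Choose a product $U'\times U''\subset U$ of nonempty open sets, and $\chi\in C_c^\infty(U'')$ with integral $1$. Testing against the functions $\psi\otimes\chi$, with $\psi\in C_c^\infty(U')$, gives $Tu'\in L^p(U')$.
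\end{proof}

\paragraph*{Packings.}
We will need the following version of Vitali's covering theorem.

\begin{lemma}\label{lem:packing}
Let $K\subset\G$ be compact with nonempty interior, let $\Omega\subset\G$ be bounded and open, and let $\sigma,\rho\in(0,1)$. Then $\Omega$ contains finitely many pairwise disjoint sets $g_j\,\delta_{r_j}(K)$, with $r_j<\rho$, whose total measure is at least $(1-\sigma)|\Omega|$.
\end{lemma}

\begin{proof}
Fix $R$ with $K\subset B(0,R)$. Take a compact set $K'\subset\Omega$ with $|K'|\ge|\Omega|/2$, and $r<\rho$ so small that $B(g,rR)\subset\Omega$ for all $g\in K'$. Let $\{g_j\}$ be a maximal subset of $K'$ with mutual distances at least $2rR$. It is finite, the balls $B(g_j,rR)$ are disjoint, and the balls $B(g_j,2rR)$ cover $K'$. Hence the sets $g_j\delta_r(K)$ are disjoint subsets of $\Omega$ of total measure at least $c|\Omega|$, where $c=2^{-Q-1}|K|/|B(0,R)|$. Their complement in $\Omega$ is open, and we repeat the construction there. After $k$ rounds the uncovered part has measure at most $(1-c)^k|\Omega|$.
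\end{proof}

\section{The constant \texorpdfstring{$\kappa$}{kappa} in the Engel group and in free groups}\label{sec:kappa}

In this section we bound $\kappa(\G)$ from above. It is convenient to work with test functions on a space of small dimension on which $\G$ acts, and to transfer them to the group afterwards.

\subsection{Transference}

Let $\Circ=\R/2\pi\mathbb Z$, and let $M=\R^k\times\Circ$ with its Lebesgue measure. Given two vector fields $\wh X,\wh Y$ on $M$, we write $\wh Z=\wh X+i\wh Y$ and $\wh\Delta=\wh X^2+\wh Y^2$.

\begin{lemma}\label{lem:transfer}
Let $\G$ have rank two. Let $\wh X,\wh Y$ be smooth, complete and divergence free vector fields on $M$, and assume that $X\mapsto\wh X$, $Y\mapsto\wh Y$ extends to a homomorphism of Lie algebras defined on $\g$. Let $w\in C^\infty(M,\R)$ belong to $L^2(M)$ together with its derivatives of order one and two along $\wh X$ and $\wh Y$. Then
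\begin{equation}\label{eq:transfer}
 \kappa(\G)\int_M(\wh\Delta w)^2\le\int_M|\wh Z^2w|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By a theorem of Palais \cite[Chapter~IV]{Pal}, a finite dimensional Lie algebra of vector fields which is generated by complete vector fields integrates to an action of the corresponding simply connected group. Hence there is a smooth right action $(\xi,g)\mapsto\xi\cdot g$ of $\G$ on $M$ in which $\exp(\tau X)$ and $\exp(\tau Y)$ act as the flows of $\wh X$ and $\wh Y$. These elements generate $\G$, so the action preserves the measure. Moreover, the derivative of $g\mapsto w(\xi\cdot g)$ along $X$ is $(\wh Xw)(\xi\cdot g)$, and similarly for $Y$.

Fix a real function $\chi\in C_c^\infty(\G)$ with $\int\chi^2=1$, and let $\chi_R:=R^{-Q/2}\chi\circ\delta_{1/R}$ for $R\ge1$. If $D$ is a product of $j$ factors chosen among $X$ and $Y$, then $\|D\chi_R\|_{L^2}=R^{-j}\|D\chi\|_{L^2}$. For $\xi\in M$ define $v_\xi\in C_c^\infty(\G,\R)$ by
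\[
 v_\xi(g):=\chi_R(g)\,w(\xi\cdot g).
\]
Let $L$ be either $Z^2$ or $\Delta$. By the Leibniz rule, $Lv_\xi(g)-\chi_R(g)(\wh Lw)(\xi\cdot g)$ is a fixed linear combination of terms $D\chi_R(g)\,(\wh{D'}w)(\xi\cdot g)$, where $D$ has order one or two and $D'$ has order at most one. Since the action preserves the measure, the norm of such a term in $L^2(M\times\G)$ equals $\|D\chi_R\|_{L^2(\G)}\|\wh{D'}w\|_{L^2(M)}=O(1/R)$. In the same way, the norm of $\chi_R(g)(\wh Lw)(\xi\cdot g)$ equals $\|\wh Lw\|_{L^2(M)}$. Therefore
\[
 \lim_{R\to\infty}\int_M\int_\G|Lv_\xi|^2\,dg\,d\xi=\int_M|\wh Lw|^2 .
\]
By definition, $\kappa(\G)\int_\G(\Delta v_\xi)^2\le\int_\G|Z^2v_\xi|^2$ for every $\xi$. Integrating over $M$ and letting $R\to\infty$, we obtain~\eqref{eq:transfer}.
\end{proof}

The choice $M=\Circ$, $\wh X=\p_\theta$, $\wh Y=0$ and $w=\cos\theta$ shows that
\begin{equation}\label{eq:trivial}
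 \kappa(\G)\le1\qquad\text{in every Carnot group of rank two.}
\end{equation}

\subsection{The Engel group}

\begin{proposition}\label{prop:engel}
We have $\kappa(\E)\le 8393/10441<0.81$.
\end{proposition}

\begin{proof}
On $M=\R\times\Circ$, with coordinates $(x,\theta)$, consider
\[
 \wh X=\p_x,\qquad \wh Y=P(x)\,\p_\theta,\qquad\text{where }P(x)=1-\frac{x^2}{4}.
\]
These fields are complete and divergence free. Together with $\wh T=P'(x)\p_\theta$ and $\wh{T'}=-\frac12\p_\theta$, they satisfy the relations of the Engel algebra. Take $w=f(x)\cos\theta$ with $f(x)=e^{-x^2/2}$. Then
\[
 \wh\Delta w=(f''-P^2f)\cos\theta,\qquad
 \wh Z^2w=(f''+P^2f)\cos\theta-i\,(2Pf'+P'f)\sin\theta,
\]
where
\begin{gather*}
 f''-P^2f=\Big(-2+\frac{3x^2}{2}-\frac{x^4}{16}\Big)f,\qquad
 f''+P^2f=\Big(\frac{x^2}{2}+\frac{x^4}{16}\Big)f,\\
 2Pf'+P'f=\Big(-\frac{5x}{2}+\frac{x^3}{2}\Big)f .
\end{gather*}
The moments of order $2,4,6,8$ of the probability measure $\pi^{-1/2}e^{-x^2}dx$ are $\frac12,\frac34,\frac{15}{8},\frac{105}{16}$. Squaring and integrating, we find
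\begin{align*}
 \int_M(\wh\Delta w)^2&=\pi\int_\R\Big(4-6x^2+\frac{5x^4}{2}-\frac{3x^6}{16}+\frac{x^8}{256}\Big)e^{-x^2}dx=\pi^{3/2}\,\frac{10441}{4096},\\
 \int_M|\wh Z^2w|^2&=\pi\int_\R\Big(\frac{25x^2}{4}-\frac{9x^4}{4}+\frac{5x^6}{16}+\frac{x^8}{256}\Big)e^{-x^2}dx=\pi^{3/2}\,\frac{8393}{4096}.
\end{align*}
The conclusion follows from Lemma~\ref{lem:transfer}.
\end{proof}

\begin{remark}
In view of~\eqref{eq:algebra}, the inequality $\kappa(\E)<1$ says that $\int_\E\det\Hess v>0$ for some $v\in C_c^\infty(\E)$. By~\eqref{eq:null}, this is impossible in the Euclidean plane and in the first Heisenberg group.
\end{remark}

\subsection{The free groups}

To make $\kappa$ small we need functions whose Hessian is almost a multiple of the identity. The equation $Z^2v=0$ says that $Zv$ is annihilated by $Z$. We therefore start from a solution $F$ of the Mizohata equation $(\p_x+ix\p_t)F=0$, and we add a variable $\theta$ such that $\wh Z\theta=F$.

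\begin{proposition}\label{prop:free}
There is an absolute constant $C_0$ such that $\kappa(\F_s)\le C_0\,s^{-3/4}$ for all $s\ge2$.
\end{proposition}

\begin{proof}
Let $N\in\N$ and $n:=7N$. We will show that $\kappa(\F_s)\le CN^{-3/4}$ whenever $s\ge2n+1$ and $N$ is larger than an absolute constant. Taking $N=\lfloor(s-1)/14\rfloor$ then proves the statement for large $s$, and the remaining values of $s$ are covered by~\eqref{eq:trivial}. Below, $c$ and $C$ denote positive constants independent of $N$ and $s$.

\step{Step 1. The vector fields.}
On $M=\R^2\times\Circ$, with coordinates $(x,t,\theta)$, put
\[
 Z_0:=\p_x+ix\,\p_t,\qquad\zeta:=\frac{x^2}{2}+it,\qquad\text{so that}\quad Z_0\zeta=0,\quad\ol Z_0\zeta=2x .
\]
Define the polynomials
\[
 E(z):=\sum_{k=0}^n\frac{(-Nz)^k}{k!},\qquad F(x,t):=N^{1/8}E(\zeta),
\]
and the vector fields
\[
 \wh X:=\p_x+(\re F)\,\p_\theta,\qquad \wh Y:=x\,\p_t+(\im F)\,\p_\theta .
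\]
They are divergence free. They are also complete, since their flows are found by successive integrations. We have $\wh Z=Z_0+F\p_\theta$ and
\begin{equation}\label{eq:CR}
 Z_0F=0,\qquad \ol Z_0F=2N^{1/8}\,x\,E'(\zeta).
\end{equation}

Give weight $1$ to $x$ and weight $2$ to $t$. The polynomials $\re F$ and $\im F$ have weighted degree at most $2n$. The operators $\p_x$ and $x\p_t$ lower the weighted degree by one, and $\p_t$ lowers it by two. Hence $[\wh X,\wh Y]=\p_t+h\,\p_\theta$, with $h(x,t)$ of weighted degree at most $2n-1$. By induction, every commutator of length $k\ge3$ has the form $h\,\p_\theta$, with $h(x,t)$ of weighted degree at most $2n+1-k$. Thus all commutators of length larger than $2n+1$ vanish, and Lemma~\ref{lem:transfer} applies to $\G=\F_s$ for $s\ge2n+1$.

\step{Step 2. Estimates for $F$.}
If $\re z\le0$, Taylor's formula with integral remainder gives
\[
 \Big|e^z-\sum_{k<j}\frac{z^k}{k!}\Big|\le\frac{|z|^j}{j!}\le\Big(\frac{e|z|}{j}\Big)^j .
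\]
On the square $\Sigma=[-1,1]^2$ we have $\re\zeta\ge0$ and $|\zeta|\le\sqrt5/2$. Note that $e\sqrt5/14<1/2$. Taking $z=-N\zeta$, with $j=n+1$ and with $j=n$, we obtain
\begin{equation}\label{eq:taylor}
 |E(\zeta)-e^{-N\zeta}|\le2^{-7N},\qquad|E'(\zeta)+Ne^{-N\zeta}|\le N2^{-7N}\qquad\text{on }\Sigma .
\end{equation}
In particular $|F|\le2N^{1/8}e^{-Nx^2/2}$ on $\Sigma$, and therefore
\begin{equation}\label{eq:F4}
 \int_\Sigma|F|^4\,dx\,dt\le C,\qquad\int_\Sigma|F|^2\,dx\,dt\le C .
\end{equation}

\step{Step 3. The test function.}
Fix a real function $f\in C_c^\infty((-1,1)^2)$, independent of $N$, with $f=1$ on $[-\frac12,\frac12]^2$. Let $w:=f(x,t)\sin\theta$. Since $Z_0F=0$,
\[
 \wh Z^2w=Z_0^2w+2F\,Z_0\p_\theta w+F^2\,\p_\theta^2w .
\]
By~\eqref{eq:F4} it follows that $\|\wh Z^2w\|_{L^2(M)}\le C$. On the other hand,
\[
 \wh\Delta w=\re\Big(\ol Z_0Z_0w+F\,\ol Z_0\p_\theta w+\ol F\,Z_0\p_\theta w+|F|^2\p_\theta^2w+(\ol Z_0F)\,\p_\theta w\Big).
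\]
The first four terms are bounded in $L^2(M)$, again by~\eqref{eq:F4}. For the last one we use~\eqref{eq:CR} and~\eqref{eq:taylor}. We get
\[
 \wh\Delta w=-2N^{9/8}\,x\,e^{-Nx^2/2}\cos(Nt)\,f(x,t)\cos\theta+\mathcal R,\qquad\|\mathcal R\|_{L^2(M)}\le C .
\]
The square of the $L^2$ norm of the main term is at least
\[
 4\pi N^{9/4}\int_{-1/2}^{1/2}x^2e^{-Nx^2}dx\int_{-1/2}^{1/2}\cos^2(Nt)\,dt\ge c\,N^{9/4}N^{-3/2}=c\,N^{3/4}.
\]
Hence $\int_M(\wh\Delta w)^2\ge cN^{3/4}$ for large $N$, and Lemma~\ref{lem:transfer} gives $\kappa(\F_s)\le CN^{-3/4}$.
\end{proof}

\section{Construction of convex functions with large commutator}\label{sec:construction}

Throughout this section $\G$ is a nonabelian Carnot group of rank two which satisfies (A). Given $p>1$, a bounded open set $\Omega$ and a smooth h-convex function $u$, we write
\[
 J(u)=J_{p,\Omega}(u):=\int_\Omega\big(\det\Hess u\big)^{p/2}\,dg .
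\]
The construction is an iteration of the following statement.

\begin{proposition}\label{prop:step}
Let $p>1+\kappa(\G)$. There are constants $\eta,\beta>0$, depending only on $\G$ and $p$, with the following property. Let $u\in C^\infty(\G)$ be strictly h-convex, let $\Omega$ be a nonempty bounded open set, and let $\alpha\in(0,1)$ and $\e>0$. Then there is $v\in C_c^\infty(\Omega)$ such that $\|v\|_{1,\alpha}<\e$, the function $u+v$ is strictly h-convex, and
\begin{equation}\label{eq:gain}
 J(u+v)\ge(1+\eta)\,J(u),\qquad\int_\Omega|Tv|^p\,dg\ge\beta\,J(u).
\end{equation}
\end{proposition}

We first derive Theorem~\ref{thm:criterion} from it. The proposition itself is proved in Section~\ref{sec:step}.

\subsection{Proof of Theorem \ref{thm:criterion}}

\begin{corollary}\label{cor:smooth}
Let $p,u,\Omega,\alpha,\e$ be as in Proposition~\ref{prop:step}, and let $\Lambda>0$. Then there is $v\in C_c^\infty(\Omega)$ such that $\|v\|_{1,\alpha}<\e$, the function $u+v$ is strictly h-convex, and
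\[
 \|T(u+v)\|_{L^p(\Omega)}>\Lambda,\qquad J(u+v)>\Lambda .
\]
\end{corollary}

\begin{proof}
Put $u_0=u$. For $k\ge0$ apply Proposition~\ref{prop:step} to $u_k$, with $2^{-k-1}\e$ in place of $\e$, and call $u_{k+1}$ the perturbed function. Then $u_k-u\in C_c^\infty(\Omega)$ and $\|u_k-u\|_{1,\alpha}<\e$ for all $k$. By~\eqref{eq:gain},
\[
 J(u_k)\ge(1+\eta)^kJ(u),\qquad\|Tu_{k+1}-Tu_k\|_{L^p(\Omega)}^p\ge\beta(1+\eta)^kJ(u).
\]
Since $J(u)>0$, we have $J(u_k)\to\infty$, and the sequence $Tu_k$ is unbounded in $L^p(\Omega)$. It suffices to take $v=u_k-u$ for a suitable large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Fix a countable base of the topology of $\G$ consisting of balls. Consider the pairs formed by a ball of this base and a rational number larger than $1+\kappa(\G)$. Let $(B_k,p_k)_{k\ge1}$ be a sequence in which every such pair occurs infinitely often. Put $\alpha_k:=k/(k+1)$, and let $p_k'$ be the conjugate exponent of $p_k$.

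We define by induction smooth strictly h-convex functions $u_k$ and test functions $\psi_k$, starting from $u_0:=q$. Assume that $u_{k-1}$ and $\psi_1,\dots,\psi_{k-1}$ have been chosen, and let
\[
 \e_k:=2^{-k}\Big(1+\sum_{j<k}\|T\psi_j\|_{L^1(\G)}\Big)^{-1}.
\]
By Corollary~\ref{cor:smooth} there is $v_k\in C_c^\infty(B_k)$, with $\|v_k\|_{1,\alpha_k}<\e_k$, such that $u_k:=u_{k-1}+v_k$ is strictly h-convex and $\|Tu_k\|_{L^{p_k}(B_k)}>k$. By duality and integration by parts, we can choose $\psi_k\in C_c^\infty(B_k)$ with
\[
 \|\psi_k\|_{L^{p_k'}}\le1\qquad\text{and}\qquad\Big|\int_\G u_k\,T\psi_k\,dg\Big|>k .
\]

For each $\alpha<1$ we have $\|v_k\|_{1,\alpha}\le3\cdot2^{-k}$ as soon as $\alpha_k\ge\alpha$. Hence the series $\sum_kv_k$ converges in $\Gamma^{1,\alpha}(\G)$. The function $u:=q+\sum_kv_k$ belongs to $\Gamma^{1,\alpha}_\loc(\G)$ for all $\alpha<1$, and it is h-convex, being the uniform limit of the functions $u_k$. By the choice of the numbers $\e_j$,
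\begin{equation}\label{eq:test}
 \Big|\int_\G u\,T\psi_k\,dg\Big|\ge k-\sum_{j>k}\e_j\|T\psi_k\|_{L^1(\G)}\ge k-1\qquad\text{for all }k .
\end{equation}

Suppose that $Tu\in L^p(U)$ for some $p>1+\kappa(\G)$ and some nonempty open set $U$. Choose a ball $B\subset U$ of the base and a rational number $\ol p$ with $1+\kappa(\G)<\ol p<p$. Then $Tu\in L^{\ol p}(B)$. For the infinitely many $k$ with $(B_k,p_k)=(B,\ol p)$, the left-hand side of~\eqref{eq:test} is at most $\|Tu\|_{L^{\ol p}(B)}$. This is a contradiction.
\end{proof}

\subsection{The perturbation step}\label{sec:step}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
There are four steps. The first one does not involve $u$ and $\Omega$, and it fixes the constants $\eta$ and $\beta$.

\step{Step 1. A perturbation of the identity matrix.}
Since $p-1>\kappa(\G)$, there is a real function $w\in C_c^\infty(\G)$ with
\begin{equation}\label{eq:w}
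 \int_\G\big\{(p-1)(\Delta w)^2-|Z^2w|^2\big\}\,dg>0 .
\end{equation}
Let $D$ be a closed ball containing the support of $w$. We have $\det(I+\tau\Hess w)=1+\tau\Delta w+\tau^2\det\Hess w$. By Taylor's formula and~\eqref{eq:algebra}, as $\tau\to0$,
\begin{align*}
 \det(I+\tau\Hess w)^{p/2}
 &=1+\frac{p\tau}{2}\Delta w+\frac{p\tau^2}{8}\Big\{4\det\Hess w+(p-2)(\Delta w)^2\Big\}+O(\tau^3)\\
 &=1+\frac{p\tau}{2}\Delta w+\frac{p\tau^2}{8}\Big\{(p-1)(\Delta w)^2-|Z^2w|^2\Big\}+O(\tau^3),
\end{align*}
uniformly on $D$. The integral of $\Delta w$ vanishes. Hence, by~\eqref{eq:w}, for a small $\tau>0$ the function $v_0:=\tau w$ satisfies
\begin{equation}\label{eq:block}
 I+\Hess v_0\ge\frac12\,I,\qquad
 \lambda:=\frac1{|D|}\int_D\det\big(I+\Hess v_0\big)^{p/2}\,dg>1 .
\end{equation}
Moreover
\[
 b:=\frac1{|D|}\int_D|Tv_0|^p\,dg>0 .
\]
Indeed, $T\neq0$ because $\G$ is nonabelian. If $Tv_0$ vanished identically, then $v_0$ would be constant along the unbounded curves $\tau\mapsto g\exp(\tau T)$, and so $v_0=0$.

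Choose $\sigma\in(0,1)$ so small that $\lambda(1-\sigma)(1+\sigma)^{-p}>1$, and define $\eta$ and $\beta$ by
\begin{equation}\label{eq:constants}
 1+\eta:=\lambda\,\frac{1-\sigma}{(1+\sigma)^p},\qquad\beta:=b\,\frac{1-\sigma}{(1+\sigma)^p}.
\end{equation}

\step{Step 2. Freezing the Hessian.}
The matrix $\Hess u$ is uniformly continuous and uniformly positive definite on the compact set $\ol\Omega$. Intersect $\Omega$ with the open cubes of a fine Euclidean grid. We obtain finitely many disjoint nonempty open sets $\Omega_i\subset\Omega$, which cover $\Omega$ up to a null set, and positive definite matrices $A_i$ such that
\begin{equation}\label{eq:freeze}
 A_i\le\Hess u\le(1+\sigma)A_i\qquad\text{on }\Omega_i .
\end{equation}
For instance, $A_i$ can be taken as $(1+\sigma)^{-1/2}$ times the value of $\Hess u$ at a point of $\Omega_i$. The determinant is monotone on positive definite matrices, so that
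\begin{equation}\label{eq:Jupper}
 J(u)\le(1+\sigma)^p\sum_i(\det A_i)^{p/2}\,|\Omega_i| .
\end{equation}
By (A) there are automorphisms $\Phi_i$ of $\G$ which act on $V_1$ by matrices $\varphi_i$ with $\varphi_i^{\mathsf T}\varphi_i=A_i$. In particular $|\det\varphi_i|=(\det A_i)^{1/2}$.

\step{Step 3. Definition of $v$ and proof of~\eqref{eq:gain}.}
Let $\rho\in(0,1)$, to be chosen in Step~4. Apply Lemma~\ref{lem:packing} to the compact set $\Phi_i^{-1}(D)$ and the open set $\Omega_i$. We obtain finitely many pairwise disjoint compact sets
\[
 K_{ij}=g_{ij}\,\delta_{r_{ij}}\big(\Phi_i^{-1}(D)\big)\subset\Omega_i,\qquad r_{ij}<\rho,\qquad\sum_j|K_{ij}|\ge(1-\sigma)|\Omega_i| .
\]
The map $\Psi_{ij}(g):=\delta_{1/r_{ij}}\big(\Phi_i(g_{ij}^{-1}g)\big)$ is a diffeomorphism of $\G$ with constant Jacobian, and it sends $K_{ij}$ onto $D$. Define
\[
 v:=\sum_{i,j}r_{ij}^2\;v_0\circ\Psi_{ij}.
\]
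The term with indices $i,j$ is supported in $K_{ij}$, so $v\in C_c^\infty(\Omega)$. By left invariance, homogeneity and~\eqref{eq:auto}, on $K_{ij}$ we have
\begin{equation}\label{eq:onK}
 A_i+\Hess v=\varphi_i^{\mathsf T}\big(I+(\Hess v_0)\circ\Psi_{ij}\big)\varphi_i,\qquad Tv=(\det\varphi_i)\,(Tv_0)\circ\Psi_{ij}.
\end{equation}
Together with~\eqref{eq:block} and~\eqref{eq:freeze}, this gives $\Hess(u+v)\ge A_i+\Hess v\ge\frac12A_i$ on $K_{ij}$. Outside the sets $K_{ij}$ the Hessian is unchanged. Hence $u+v$ is strictly h-convex.

Composition with $\Psi_{ij}$ turns averages over $D$ into averages over $K_{ij}$. Thus~\eqref{eq:onK} and the monotonicity of the determinant yield
\begin{align*}
 \int_{K_{ij}}\big(\det\Hess(u+v)\big)^{p/2}\,dg&\ge\lambda\,(\det A_i)^{p/2}\,|K_{ij}|,\\
 \int_{K_{ij}}|Tv|^p\,dg&=b\,(\det A_i)^{p/2}\,|K_{ij}| .
\end{align*}
By~\eqref{eq:Jupper},
\[
 \sum_{i,j}(\det A_i)^{p/2}|K_{ij}|\ge(1-\sigma)\sum_i(\det A_i)^{p/2}|\Omega_i|\ge\frac{1-\sigma}{(1+\sigma)^p}\,J(u).
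\]
Summing over $i,j$ and recalling~\eqref{eq:constants}, we obtain both inequalities in~\eqref{eq:gain}.

\step{Step 4. The norm of $v$.}
The supports of the terms of $v$ are disjoint, and $r_{ij}<\rho$. Therefore
\[
 \sup|v|\le C\rho^2,\qquad\sup|\nabla_Hv|\le C\rho,\qquad\sup|\nabla_HXv|+\sup|\nabla_HYv|\le C,
\]
where $C$ depends on $v_0$ and on the matrices $\varphi_i$, but not on $\rho$. Applying~\eqref{eq:interp} to $Xv$ and $Yv$, we get $\|v\|_{1,\alpha}\le C'\rho^{1-\alpha}$, with $C'$ independent of $\rho$. This is less than $\e$ when $\rho$ is small.
\end{proof}

\section{Failure of the commutator estimates}\label{sec:final}

\subsection{Proof of Theorems \ref{thm:engel} and \ref{thm:free}}

\begin{proof}[Proof of Theorem~\ref{thm:engel}]
The Engel group satisfies (A) by Example~\ref{ex:A}, and $1+\kappa(\E)<1.81$ by Proposition~\ref{prop:engel}. Hence Theorem~\ref{thm:criterion} provides the required function on $\E$. Lemma~\ref{lem:quotient} lifts it to every group which has $\E$ as a quotient.

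It remains to check that $\E$ is a quotient of every group of rank two and step at least three. In such a group $V_2=\R T$. Let $H$ be a hyperplane of $V_3$, and divide $\g$ by the ideal $H\oplus V_4\oplus\cdots\oplus V_s$. The linear map $W\mapsto[W,T]$ from $V_1$ to $V_3/H$ is onto, so its kernel is a line. Choose a basis $X,Y$ of $V_1$ with $Y$ in this kernel. In the quotient, $X$, $Y$, $[X,Y]$ and $[X,[X,Y]]$ form a basis which satisfies the relations of the Engel algebra.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ranktwo}]
In step one there is nothing to prove. In step two $\G$ is the first Heisenberg group, and the assertion follows from~\eqref{eq:L2}; see \cite{GM1,GM2}. In step at least three we apply Theorem~\ref{thm:engel}, noting that the commutator of any two elements of $V_1$ is a multiple of $[X,Y]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
For $m=2$ the statement follows from Theorem~\ref{thm:criterion}, Example~\ref{ex:A} and Proposition~\ref{prop:free}. For $m>2$, the group $\F_s$ is a quotient of $\G$, through the homomorphism which sends $X_1,X_2$ to $X,Y$ and the other generators to zero. We conclude by Lemma~\ref{lem:quotient}.
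\end{proof}

\subsection{Further consequences}

The functions constructed above are not exceptional. Let $\mathcal C(\G)$ be the cone of continuous h-convex functions on $\G$, with the topology of locally uniform convergence. It is a closed subset of $C(\G)$, hence a Baire space.

\begin{corollary}
Let $\G$, $X_1$, $X_2$ and $p<\infty$ be as in Theorem~\ref{thm:engel} or as in Theorem~\ref{thm:free}. Then the functions $u\in\mathcal C(\G)$ such that $[X_1,X_2]u\in L^p(U)$ for some nonempty open set $U$ form a meagre subset of $\mathcal C(\G)$.
\end{corollary}

\begin{proof}
This subset is a countable union of sets
\[
 \mathcal C_{B,k}=\big\{u\in\mathcal C(\G):\|[X_1,X_2]u\|_{L^p(B)}\le k\big\},
\]
where $B$ is a ball and $k\in\N$. Each of them is closed, by duality. Let $u_*$ be the function given by the relevant theorem. If $u\in\mathcal C_{B,k}$ and $\e>0$, then $u+\e u_*$ belongs to $\mathcal C(\G)$ but not to $\mathcal C_{B,k}$. Letting $\e\to0$, we see that $\mathcal C_{B,k}$ has empty interior.
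\end{proof}

\begin{remark}
The a priori estimates fail already for smooth functions. Let $B$ be a ball in the Engel group. By Corollary~\ref{cor:smooth} with $p=2$, there are smooth strictly h-convex functions $u_k$, each equal to $q$ outside a compact subset of $B$, such that $\|u_k-q\|_{1,\alpha}\to0$ for all $\alpha<1$, while
\[
 \int_B(Tu_k)^2\,dg\to\infty\qquad\text{and}\qquad\int_B\det\Hess u_k\,dg\to\infty .
\]
Thus~\eqref{eq:L2} is false in $\E$. Neither integral can be bounded in terms of the values of the function near $\p B$, as happens in step two \cite[Section~1]{Gar}. Furthermore, for no $a\ge0$ is the map $u\mapsto\big(\det\Hess u+a(Tu)^2\big)\,dg$ weakly continuous under uniform convergence of smooth h-convex functions. Therefore the assumption on the second commutators in \cite[Theorem~1.1]{Tru} cannot simply be dropped.
\end{remark}

\begin{remark}\label{rem:heis}
In the first Heisenberg group $\Hei^1=\F_2$, identities~\eqref{eq:null} and~\eqref{eq:algebra} give
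\[
 \int|Z^2v|^2=\int(\Delta v)^2+3\int(Tv)^2\qquad\text{for all }v\in C_c^\infty(\Hei^1,\R).
\]
Together with~\eqref{eq:trivial}, this shows that $\kappa(\Hei^1)=1$. By Theorem~\ref{thm:criterion} and~\eqref{eq:L2}, the commutators of all continuous h-convex functions on $\Hei^1$ are in $L^p_\loc$ if and only if $p\le2$. We do not know whether $1+\kappa(\G)$ is the exact threshold in the Engel group or in the free groups of higher step.
\end{remark}

\begin{remark}
In rank larger than two the step alone does not decide whether the $L^2$ estimate holds. The groups of unipotent upper triangular matrices have arbitrarily large step, and their standard generators satisfy $[X_i,[X_i,X_j]]=0$. By \cite{Tru}, the commutators of continuous h-convex functions on these groups are in $L^2_\loc$. Our results do not cover the groups which have no Engel quotient and do not satisfy Trudinger's condition in any basis.
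\end{remark}

\phantomsection
\end{document}
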